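\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,esint,enumitem}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\a}{\mathbf a}
\newcommand{\cu}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\Hz}{H^1_{\a,0}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\sd}{\mathsf d}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\DD}{\mathscr D}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}
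\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Local contrast and De Giorgi--Nash--Moser theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove De Giorgi--Nash--Moser estimates for $-\nabla\cdot\a\nabla u=0$, where $\a$ is symmetric and $\a,\a^{-1}\in L^1$. To each triadic cube we attach a scale-invariant contrast, and from the contrasts we build a distance in which cubes of high contrast are shortcuts. We bound subsolutions and positive solutions pointwise in terms of this distance to the boundary. It follows that local boundedness and the Harnack inequality hold if
\[
\sup_{Q\ni x}\ \fint_Q|\a|\fint_Q|\a^{-1}|\in L^m\qquad\text{for some }m>\frac{d-1}2\,,
\]
and more generally under a moment condition on the contrast. That condition contains both the Muckenhoupt condition and the coarse ellipticity condition of Armstrong, Avelin, Kuusi and Turpeinen, and it gives a Harnack constant of optimal growth. The moment condition can be dropped if cubes of side $\ell$ have contrast $O(\ell^{-2\sigma})$ along concentric surfaces whose radii form a set of Hausdorff dimension greater than $\sigma$. For $d\geq3$, this threshold is exact for every compact set of radii.
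\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Let $d\geq2$ and $\cu_0\coloneqq(-\frac12,\frac12)^d$. This paper concerns the equation
\begin{equation}\label{e.pde}
-\nabla\cdot\a\nabla u=0\qquad\text{in }\cu_0\,,
\end{equation}
for a measurable field $\a$ of symmetric positive definite matrices with $|\a|,|\a^{-1}|\in L^1(\cu_0)$. These conditions are in force throughout. For $d\geq3$ they imply neither local boundedness nor the Harnack inequality, the basic conclusions of the uniformly elliptic theory~\cite{DG,Nash,Moser}. We recall three hypotheses that do.

\paragraph{Integrability.} Trudinger~\cite{Tr} obtained both conclusions for $\a\in L^p$ and $\a^{-1}\in L^q$ with $\frac1p+\frac1q<\frac2d$. Bella and Sch\"affner~\cite{BS} reached the optimal range $\frac1p+\frac1q<\frac2{d-1}$.

\paragraph{Weights.} Fabes, Kenig and Serapioni~\cite{FKS} treated fields comparable to a Muckenhoupt $A_2$ weight. For such fields the quantity
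\[
[\a]_Q\coloneqq\fint_Q|\a|\fint_Q|\a^{-1}|
\]
is bounded over all cubes $Q$.

\paragraph{Coarse ellipticity.} Building on~\cite{AK,AADKM}, Armstrong, Avelin, Kuusi and Turpeinen~\cite{AAKT} imposed moment bounds on two coarse-grained matrices instead of on $\a$ and $\a^{-1}$. At scale $3^{-k}$, the $L^p$ mean of the upper matrix may grow almost like $3^{2ks}$, and the $L^q$ mean of the inverse lower matrix almost like $3^{2kt}$. For $d\geq3$ and
\begin{equation}\label{e.range}
\theta=1-s-t-\frac{d-1}2\Bigl(\frac1p+\frac1q\Bigr)>0\,,
\end{equation}
they proved an $L^2$--$L^\infty$ bound with constant $C\Theta^{(d-1)/(4\theta)}$ and a Harnack inequality with constant $\exp(C\sqrt\Theta)$, where $\Theta$ is the product of the two moment bounds~\cite[Theorems A and C]{AAKT}. They also showed that~\eqref{e.range} cannot be relaxed. Their hypothesis contains that of~\cite{BS}. It does not contain that of~\cite{FKS}: Nystr\"om~\cite{Ny} exhibited an $A_2$ weight that violates it for every admissible choice of exponents.

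\paragraph{Local contrast.} The first and third hypotheses multiply the size of $\a$ in one place by the size of $\a^{-1}$ in another, and all three constrain the field throughout the cube. We remove both features. Beyond first moments, the upper and lower sizes of $\a$ enter our estimates only through their ratio at a common place and scale. This ratio need only be controlled on a set that obstructs the paths to the boundary, and the set may have measure zero. The result is a pointwise estimate, valid for every field, from which local boundedness and the Harnack inequality follow under each of the three hypotheses.

\subsection{Main results}

\paragraph{The contrast of a cube.} Solutions, subsolutions and supersolutions belong to the weighted space $H^1_\a(\cu_0)$ of~\cite{AAKT}, recalled in Section~\ref{s.spaces}. We write $\En_A(w)\coloneqq\int_A\nabla w\cdot\a\nabla w$. Let $\DD_k$ be the family of triadic subcubes of $\cu_0$ of \emph{generation} $k$, that is, of side $\ell(Q)=3^{-k}$. Let $\QQ_k$ consist of those with $3Q\subseteq\cu_0$, and put $\QQ\coloneqq\bigcup_{k\geq1}\QQ_k$. The cubes of $\QQ_2$ tile $V\coloneqq\frac79\cu_0$. The capacity and the Poincar\'e constant of a cube are
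\begin{align*}
\sC(Q)&\coloneqq\inf\bigl\{\En_{3Q}(\psi):\psi\in\Hz(3Q),\ \psi\geq1\text{ a.e. on }Q\bigr\}\,,\\
\sP(Q)&\coloneqq\sup\Bigl\{\Bigl(\fint_Q|w-(w)_Q|\Bigr)^2:w\in H^1_\a(Q),\ \En_Q(w)\leq1\Bigr\}\,.
\end{align*}
The \emph{contrast} of $Q\in\QQ$ is $\Theta(Q)\coloneqq\max\{1,\sC(Q)\sP(Q)\}$. We also need one global constant:
\[
\Theta_0\coloneqq\max\{1,\sC_0\sP_0\}\,,\qquad\sC_0\coloneqq\sup_{Q\in\QQ}|Q|^2\sC(Q)\,,\qquad\sP_0\coloneqq\sup_{Q\in\QQ\cup\{V\}}|Q|^2\sP(Q)\,.
\]
A Lipschitz cutoff gives $\sC(Q)\leq C\ell(Q)^{-2}\int_{3Q}|\a|$. The Poincar\'e inequality in $W^{1,1}$ gives $\sP(Q)\leq C\ell(Q)^2|Q|^{-2}\int_Q|\a^{-1}|$. Hence
\begin{equation}\label{e.A2}
\Theta(Q)\leq C(d)[\a]_{3Q}\qquad\text{and}\qquad\Theta_0\leq C(d)[\a]_{\cu_0}\,.
\end{equation}
In particular, $\Theta_0$ is always finite.

\paragraph{The chain distance.} Let $Q^*$ be the closure of $3Q$. A \emph{chain} from $x$ to $y$ is a finite sequence $Q_1,\dots,Q_J\in\QQ$ with $x\in Q_1^*$, $y\in Q_J^*$ and $Q_i^*\cap Q_{i+1}^*\neq\varnothing$. The cubes may have different sizes. For $0\leq\theta\leq1$, define
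\[
\sd_\theta(x,y)\coloneqq\inf\Bigl\{\sum_i\ell(Q_i)^\theta\,\Theta(Q_i)^{-1/2}:(Q_i)\text{ is a chain from }x\text{ to }y\Bigr\}\,.
\]
This is a pseudometric on $\overline\cu_0$, bounded by one. Our first two theorems make no further assumption on $\a$.

\begin{theoremA}[Local boundedness above]\label{t.bounded}
Let $0<\theta\leq1$ and $\eta>0$. Let $U\subseteq\cu_0$ be open and $D(x)\coloneqq\sd_\theta(x,\overline\cu_0\setminus U)$. Every subsolution $u$ of~\eqref{e.pde} satisfies, for almost every $x$ with $D(x)>0$,
\begin{equation}\label{e.bounded}
u(x)\leq C(d,\theta,\eta)\Bigl(\frac1{D(x)}\log\frac{3\Theta_0}{D(x)}\Bigr)^{\frac d{\eta\theta}}\norm{u_+}_{L^\eta(U)}\,.
\end{equation}
\end{theoremA}

Below, $\med_Vu$ is the median of $u$ on $V$, and $\capa(A)$ is the least energy of an element of $\Hz(\cu_0)$ that is at least one almost everywhere on $A$.

\begin{theoremA}[Weak Harnack and Harnack inequalities]\label{t.harnack}
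Let $0<\theta\leq1$. There is $C=C(d,\theta)$ with the following property. For $0<r\leq1$, put
\[
V_r\coloneqq\{x:\sd_\theta(x,\overline\cu_0\setminus V)\geq r\}\qquad\text{and}\qquad H_r\coloneqq\exp\Bigl(C\sqrt{\Theta_0}+\frac Cr\Bigr)\,.
\]
Let $u$ be a nonnegative supersolution and $\mu\coloneqq\med_Vu$. Then $u\geq\mu/H_r$ almost everywhere on $V_r$, and
\begin{equation}\label{e.weak}
\sup_{b>0}\,b\capa\bigl(\{u>b\}\cap V_r\bigr)\leq H_r\sC_0\,\mu\,,\qquad\norm u_{L^{1/4}(V_r)}\leq H_r\,\mu\,.
\end{equation}
If $u$ is a solution, then also $u\leq H_r\mu$ almost everywhere on $V_r$.
\end{theoremA}

\paragraph{Conditions on the coefficients.} For a function $f$ on $\QQ_k$ or $\DD_k$, let $\norm f_{k,m}\coloneqq(\sum_Q|Q|\,|f(Q)|^m)^{1/m}$, with the maximum when $m=\infty$. One moment of the contrast suffices to bound the chain distance from below.

\begin{theoremA}[Moments of the contrast]\label{t.moments}
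Let $s\geq0$ and $0<m\leq\infty$ satisfy $\theta\coloneqq1-s-\frac{d-1}{2m}>0$. Suppose that, for some $K\geq\Theta_0$,
\begin{equation}\label{e.moments}
\norm{\Theta(\cdot)}_{k,m}\leq K3^{2ks}\qquad(k\geq1)\,.
\end{equation}
Then the conclusions of Theorem~\ref{t.harnack} hold with $\frac58\cu_0$ in place of $V_r$ and $\exp(C\sqrt K)$ in place of $H_r$, where $C=C(d,s,m)$. In particular, nonnegative solutions satisfy
\begin{equation}\label{e.harnack}
\esssup_{\frac12\cu_0}u\leq\exp\bigl(C\sqrt K\bigr)\essinf_{\frac12\cu_0}u\,.
\end{equation}
Subsolutions are locally bounded above in $\cu_0$. For $0<\eta\leq2$ and $\frac12\leq\rho_1<\rho_2\leq1$, they satisfy
\begin{equation}\label{e.sup}
\norm{u_+}_{L^\infty(\rho_1\cu_0)}\leq C(d,s,m,\eta)\,\delta^{-\frac1\eta}\bigl(N\log^2N\bigr)^{\frac{d-1}{2\eta\theta}}\norm{u_+}_{L^\eta(\rho_2\cu_0)}\,,
\end{equation}
where $\delta\coloneqq\rho_2-\rho_1$ and $N\coloneqq K\delta^{-2-1/m}$.
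\end{theoremA}

The next theorem involves the coarse-grained matrices of~\cite{AK,AAKT}, which are defined by
\[
e\cdot\a(Q)e=\min_{w\in e\cdot x+\Hz(Q)}\frac{\En_Q(w)}{|Q|}\,,\qquad e\cdot\a_*^{-1}(Q)e=\sup_{w\in H^1_\a(Q)}\Bigl(2e\cdot(\nabla w)_Q-\frac{\En_Q(w)}{|Q|}\Bigr)\,.
\]

\begin{theoremA}[Separate moments]\label{t.separate}
Let $1\leq p,q\leq\infty$ and $s,t\geq0$ satisfy~\eqref{e.range}. Suppose that, with norms taken over $\DD_k$,
\begin{equation}\label{e.separate}
\norm{\a(\cdot)}_{k,p}\leq\Lambda3^{2ks}\qquad\text{and}\qquad\norm{\a_*^{-1}(\cdot)}_{k,q}\leq\lambda^{-1}3^{2kt}\qquad(k\geq0)\,.
\end{equation}
Then the hypotheses of Theorem~\ref{t.moments} hold with $\frac1m=\frac1p+\frac1q$, with $s+t$ in place of $s$, and with $K=C\Lambda/\lambda$. Moreover,~\eqref{e.sup} holds without the factor $\log^2N$. The constants depend only on $d,p,q,s,t,\eta$.
\end{theoremA}

\begin{corollaryA}[An integrable Muckenhoupt characteristic]\label{c.A2}
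Let $\mathsf A(x)$ be the supremum of $[\a]_Q$ over the cubes with $x\in Q\subseteq\cu_0$. If $\mathsf A\in L^m(\cu_0)$ for some $m>\frac{d-1}2$, then Theorem~\ref{t.moments} applies with $s=0$ and $K=C\norm{\mathsf A}_{L^m(\cu_0)}$.
\end{corollaryA}

Indeed,~\eqref{e.A2} gives $\Theta(Q)\leq C\inf_Q\mathsf A$ and $\Theta_0\leq C\inf_{\cu_0}\mathsf A$. The case $m=\infty$ contains the fields of~\cite{FKS}. The symmetric fields of~\cite{BS} with $p,q>1$ are covered with $\frac1m=\frac1p+\frac1q$, by the Hardy--Littlewood and H\"older inequalities.

\paragraph{Good radii.} The proofs in~\cite{BS,AAKT} use a set of good radii of positive length. We determine how small such a set may be. Let $F\subseteq[\frac58,\frac34]$ be compact and nonempty, and let $\Gamma_F\coloneqq\bigcup_{\tau\in F}\partial(\tau\cu_0)$. Consider the condition
\begin{equation}\label{e.radii}
[\a]_Q\leq K\ell(Q)^{-2\sigma}\qquad\text{for every cube }Q\subseteq\cu_0\text{ with }\overline Q\cap\Gamma_F\neq\varnothing\,.
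\end{equation}
Nothing is assumed about the other cubes.

\begin{theoremA}[The dimension of the set of good radii]\label{t.radii}
Let $0<\sigma<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma<\dim_{\mathcal H}F$, then~\eqref{e.radii} implies~\eqref{e.harnack} for nonnegative solutions and $\norm{u_+}_{L^\infty(\frac12\cu_0)}\leq CK^C\norm{u_+}_{L^1(\cu_0)}$ for subsolutions, with $C=C(d,\sigma,F)$.
\item Let $d\geq3$ and $\mathcal H^\sigma(F)=0$, as is the case when $\sigma>\dim_{\mathcal H}F$. Then there are fields $\a_j$ satisfying~\eqref{e.radii} with $K=K(d,\sigma)$, and corresponding nonnegative solutions $u_j$, such that $\esssup_{\frac12\cu_0}u_j\geq\frac12$ and $\norm{u_j}_{L^1(\cu_0)}\to0$. Thus both estimates in \textup{(i)} fail.
\end{enumerate}
\end{theoremA}

\paragraph{Sharpness.} For $d\geq3$, Proposition~\ref{p.sharp} shows the following. Theorems~\ref{t.bounded}--\ref{t.moments} fail at $\theta=0$. The growth in~\eqref{e.harnack} is optimal. The supremum bound of Theorem~\ref{t.separate} is optimal jointly in $\Lambda/\lambda$ and $\delta$. Under~\eqref{e.moments} alone, at least one factor $\log N$ must remain in~\eqref{e.sup}.

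We do not determine the exact power of this logarithm, nor the case $\sigma=\dim_{\mathcal H}F$ of Theorem~\ref{t.radii} when $\mathcal H^\sigma(F)>0$. We make no sharpness claim for $d=2$, where first moments already suffice for solutions~\cite{BS}.

\subsection{Relation to previous work}

\paragraph{Comparison with~\cite{AAKT}.} By subadditivity~\cite[Lemma C.1]{AAKT}, the hypothesis of that paper implies~\eqref{e.separate} with $\Lambda/\lambda\leq C\Theta$. Theorem~\ref{t.separate} and Remark~\ref{r.endpoint} therefore recover its Theorems A and C and Corollary B, with the same dependence on $\Theta$. Condition~\eqref{e.moments} is strictly weaker, since it admits every $A_2$ weight, including the example of~\cite{Ny}.

Theorem~\ref{t.separate} also sharpens those results within their own setting. It uses cubes instead of simplices in the whole range~\eqref{e.range}, it replaces the sum over scales by a supremum, and it identifies the optimal power of $\rho_2-\rho_1$. If $\a\in W^{-\alpha,p}$ and $\a^{-1}\in W^{-\beta,q}$, the proof of~\cite[Lemma B.2]{AAKT} gives~\eqref{e.separate} with $s=\alpha/2$ and $t=\beta/2$. The power $\frac{d-1}{2\theta}$ of the coefficient norms in~\cite[Corollary E]{AAKT} is thus lowered to $\frac{d-1}{4\theta}$.

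\paragraph{Sources of the method.} The product of a capacity and a Poincar\'e constant is a familiar quantity for Dirichlet forms, where it is usually assumed bounded at all places and scales; see Barlow and Murugan~\cite{BM} and Eriksson-Bique~\cite{EB}. Our barrier is related to the Whitney blending of~\cite{EB} and to the piecewise harmonic extension of~\cite{AAKT}. From the latter we also take the device of testing with a smooth approximation of the subsolution. Averaging over surfaces follows~\cite{BS,AAKT}, the decay of energy in an adapted distance is in the spirit of Agmon~\cite{Ag}, and the use of the logarithm is due to Moser~\cite{Moser}. The capacitary argument of Section~\ref{s.harnack} is adapted from~\cite[Section 9.5]{AAKT}. Our examples develop the thin cylinders of~\cite{FSS,BS2,AAKT}.

\subsection{Ideas of the proof}

\paragraph{A barrier on a level set.} On a level set of a cutoff $\varphi$, a subsolution is the sum of the increments of its medians along nested cubes. We multiply each increment by the capacitary potential of its cube and sum. The result dominates the subsolution on the level set and yields a test function. An increment on $Q$ is controlled by $\sP(Q)^{1/2}$, and the potential by $\sC(Q)^{1/2}$, so only the local product $\Theta(Q)^{1/2}$ appears. No trace or Sobolev inequality is used, and the level sets may be irregular. This allows us to take for $\varphi$ a function of the chain distance.

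\paragraph{Iteration over scales.} Suppose that the medians of generation $k$ are at most $M$ along many level sets. Then the energy of $(u-M)_+$ decays across these sets, and the small energy bounds the medians of generation $k+1$ by slightly more than $M$. For subsolutions the iteration must start at a fine generation, which produces the polynomial constants. For the logarithm of a supersolution, a quadratic gradient term lets it start at unit scale, which produces the exponent $C/r$ in Theorem~\ref{t.harnack}.

\subsection{Organization and notation}

Section~\ref{s.spaces} collects preliminaries. Sections~\ref{s.level} and~\ref{s.iteration} contain the barrier and the iteration. Theorems~\ref{t.bounded} and~\ref{t.harnack} are proved in Sections~\ref{s.bounded} and~\ref{s.harnack}. Section~\ref{s.conditions} treats the conditions on the coefficients, and Section~\ref{s.sharp} the examples.

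Cubes are open and have sides parallel to the axes, and $(w)_Q=\fint_Qw$. We write $|\xi|_\a^2\coloneqq\xi\cdot\a\xi$, $\En\coloneqq\En_{\cu_0}$ and $\langle v,w\rangle\coloneqq\int_{\cu_0}\nabla v\cdot\a\nabla w$. Constants $c,C$ depend only on $d$ and on the exponents of the statement being proved.

We often use the \emph{absorption lemma}~\cite[Lemma 6.1]{Gi}. It states that if $f\geq0$ is bounded on $[a,b]$ and $f(x)\leq\frac12f(y)+A(y-x)^{-\gamma}$ for $a\leq x<y\leq b$, then $f(a)\leq C(\gamma)A(b-a)^{-\gamma}$. Logarithmic factors in the last term are handled by the inequality $\log(xy)\leq x\log y$, valid for $x\geq1$ and $y\geq3$.

\section{Weighted spaces, capacities and medians}\label{s.spaces}

\paragraph{Weighted spaces.} For a cube $U\subseteq\cu_0$, the space $H^1_\a(U)$ is the completion of the smooth integrable functions of finite energy in the norm $((w)_U^2+\En_U(w))^{1/2}$, and $\Hz(U)$ is the closure of $C_c^\infty(U)$. A subsolution is a $u\in H^1_\a(\cu_0)$ with $\langle\phi,u\rangle\leq0$ for $0\leq\phi\in C_c^\infty(\cu_0)$. A supersolution is the negative of a subsolution, and a solution is both. We use the following facts from~\cite[Proposition A.1 and Lemma A.2]{AAKT}, whose proofs hold for all $d\geq2$.
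\begin{itemize}
\item The space $H^1_\a(U)$ embeds in $W^{1,1}(U)$, and its elements restrict to subcubes. The energy is coercive on $\Hz(U)$, whose elements extend by zero.
\item The chain rule holds for smooth functions with bounded derivative, and the product rule holds for bounded elements. Gradients vanish almost everywhere on level sets. The map $w\mapsto w_+$ is continuous, preserves $\Hz(U)$, and satisfies $\nabla w_+=\ind_{\{w>0\}}\nabla w$.
\item Each element is a limit of bounded smooth functions. Lipschitz functions vanishing on $\partial U$ belong to $\Hz(U)$, and so do nonnegative elements with compact support.
\item A subsolution $u$ may be tested with any nonnegative element of $\Hz(\cu_0)$, and $(u-M)_+$ is again a subsolution.
\end{itemize}
Consequently, if $f\in H^1_\a(U)$, $g\in\Hz(U)$ and $0\leq f\leq g$, then $f\in\Hz(U)$. Indeed, $f$ is the limit of $\min\{f,(g_j)_+\}$ when $g_j\in C_c^\infty(U)$ tends to $g$. This justifies the test functions below.

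\paragraph{Capacities.} For measurable $A\Subset U$, the set $\{\psi\in\Hz(U):\psi\geq1\text{ a.e. on }A\}$ is closed and convex. It therefore has a unique element $\pi$ of least energy. Truncation gives $0\leq\pi\leq1$, and the first variation gives
\begin{equation}\label{e.variation}
\int_U\nabla z\cdot\a\nabla\pi\geq0\qquad\text{for all }z\in\Hz(U)\text{ with }z\geq0\text{ a.e. on }A\,.
\end{equation}
For $U=\cu_0$ we denote this potential by $\pi_A$; it is a supersolution of energy $\capa(A)$. For $A=Q\in\QQ$ and $U=3Q$ we denote its zero extension by $\psi_Q$; it has energy $\sC(Q)$.

We treat subsolutions and logarithms of supersolutions together, through the inequality
\begin{equation}\label{e.beta}
\langle\phi,v\rangle+\beta\int_{\cu_0}\phi\,|\nabla v|_\a^2\leq0\qquad\text{for all bounded }0\leq\phi\in\Hz(\cu_0)\,.
\end{equation}
Subsolutions satisfy it with $\beta=0$.

\begin{lemma}[Two Caccioppoli inequalities]\label{l.cacc}
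Let $Q\in\QQ$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v\geq0$ is a subsolution and $v\leq S$ on $3Q$, then $\En_Q(v)\leq4S^2\sC(Q)$.
\item Let $u=-\log w$, where $w$ is a supersolution with $\essinf w>0$. Then $\En_Q(u)\leq4\sC(Q)$, and $(u-M)_+$ satisfies~\eqref{e.beta} with $\beta=1$ for every $M\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test with $\psi_Q^2\min\{v,S\}$ and use the Cauchy--Schwarz inequality. For (ii), testing $w$ with $\phi/w$ shows that $u$ satisfies~\eqref{e.beta} with $\beta=1$. The choice $\phi=\psi_Q^2$ gives the energy bound. Finally, $(u-M)_+=-\log\min\{e^Mw,1\}$, and this minimum is again a supersolution with positive infimum.
\end{proof}

\paragraph{Medians.} Let $\med_Qw\coloneqq\inf\{b:|\{w>b\}\cap Q|\leq\frac12|Q|\}$. Each of the inequalities $w\leq\med_Qw$ and $w\geq\med_Qw$ holds on at least half of $Q$. For $b\in\R$ and $\eta>0$ we have $\med_Q((w-b)_+)=(\med_Qw-b)_+$, and
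\begin{equation}\label{e.median}
|\med_Qw-b|\leq2\fint_Q|w-b|\,,\qquad(\med_Qw)_+^\eta\leq2\fint_Qw_+^\eta\,.
\end{equation}
The first bound, with $b=(w)_Q$, controls the increments from $Q$ to its $3^d$ children $Q'$:
\begin{equation}\label{e.increment}
\Delta_Q(w)\coloneqq\max_{Q'}\,(\med_{Q'}w-\med_Qw)_+\leq C\bigl(\sP(Q)\En_Q(w)\bigr)^{1/2}\,.
\end{equation}

\section{Energy inside a level set}\label{s.level}

Let $n\geq1$. A \emph{cutoff of generation $n$} is a continuous function $\varphi:\overline\cu_0\to[0,1]$ that vanishes on the cubes of $\DD_n\setminus\QQ_n$. It is then also a cutoff of every later generation. Let $\omega(Q)$ be its oscillation on $Q^*$. In this section and the next we assume that, for some $L>0$ and $0<\vartheta\leq1$,
\begin{equation}\label{e.L}
\Theta(Q)^{1/2}\omega(Q)\leq L_k\coloneqq L3^{-\vartheta(k-n)}\qquad(Q\in\QQ_k,\ k\geq n)\,.
\end{equation}

For $0<\tau<1$ and $k\geq n$, let $\QQ_k(\tau)$ be the set of cubes in $\DD_k$ whose closures meet $\{\varphi=\tau\}$. These cubes belong to $\QQ_k$, and their closures cover a neighborhood of the level set. Parents of cubes in $\QQ_{k+1}(\tau)$ belong to $\QQ_k(\tau)$. For numbers $a_Q\geq0$,
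\begin{equation}\label{e.coarea}
\int_0^1\sum_{Q\in\QQ_k(\tau)}a_Q\,d\tau\leq\sum_{Q\in\QQ_k}\omega(Q)\,a_Q\,.
\end{equation}
We also use that the cubes $3Q$ of one generation overlap at most $3^d$ times.

\begin{lemma}[Energy inside a level set]\label{l.level}
Let $0\leq v\in H^1_\a(\cu_0)$ satisfy~\eqref{e.beta} with $\beta\in\{0,1\}$. Put $b_Q\coloneqq\Delta_Q(v)+\ind_{\{Q\in\QQ_n\}}\med_Qv$. Then, for almost every $\tau\in(0,1)$,
\begin{equation}\label{e.level}
\int_{\{\varphi>\tau\}}(1+\beta v)|\nabla v|_\a^2\leq\sum_{k\geq n}\ \sum_{Q\in\QQ_k(\tau),\ b_Q>0}\Bigl(\En_{3Q}(v)+b_Q\,\sC(Q)^{1/2}\En_{3Q}(v)^{1/2}\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} The barrier. Let $w\in H^1_\a(\cu_0)$ be bounded and smooth, and put $f\coloneqq|v-w|$. With $Q'$ ranging over the children of $Q$, set
\[
b'_Q\coloneqq2\max_{Q'}|(f)_{Q'}-(f)_Q|+2\cdot\ind_{\{Q\in\QQ_n\}}(f)_Q\,.
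\]
Fix $\tau$ and $\eps>0$. Choose $n'>n$ so that $w$ oscillates by at most $\eps$ on each cube of $\QQ_{n'}(\tau)$, and define
\[
G\coloneqq\sum_{k=n}^{n'-1}\sum_{Q\in\QQ_k(\tau)}(b_Q+b'_Q)\psi_Q\,.
\]
Let $R\in\QQ_{n'}(\tau)$. On half of $R$ we have $f\geq\inf_Rw-\med_Rv$. Hence $w\leq\eps+\med_Rv+2(f)_R$ on $R$. By telescoping, $\med_Rv+2(f)_R$ is at most the sum of $b_Q+b'_Q$ over the ancestors $Q$ of $R$ of generations $n,\dots,n'-1$. Their potentials equal one on $R$. Thus $w\leq\eps+G$ almost everywhere in a neighborhood of $\{\varphi=\tau\}$.

\smallskip
\emph{Step 2.} Testing. By Step 1, the function $(w-\eps-G)_+\ind_{\{\varphi>\tau\}}$ is the product of $(w-\eps-G)_+$ with an element of $C_c^\infty(\{\varphi>\tau\})$. Therefore
\[
\phi\coloneqq G+(w-\eps-G)_+\ind_{\{\varphi>\tau\}}
\]
is admissible in~\eqref{e.beta}. Its gradient is $\nabla w$ on $A\coloneqq\{\varphi>\tau,\ w>\eps+G\}$ and $\nabla G$ elsewhere. Moreover, $\phi\geq(w-\eps)_+$ on $\{\varphi>\tau\}$. We obtain
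\begin{equation}\label{e.tested}
\int_A\nabla w\cdot\a\nabla v+\beta\int_{\{\varphi>\tau\}}(w-\eps)_+|\nabla v|_\a^2\leq\sum_{k\geq n}\sum_{Q\in\QQ_k(\tau)}(b_Q+b'_Q)\,\sC(Q)^{1/2}\En_{3Q}(v)^{1/2}\,.
\end{equation}

\smallskip
\emph{Step 3.} The limit. Let $X(\tau)$ be the contribution of the $b'_Q$ to the right side of~\eqref{e.tested}. The first term in $b'_Q$ is at most $C(\sP(Q)\En_Q(f))^{1/2}$. Hence~\eqref{e.coarea},~\eqref{e.L} and the Cauchy--Schwarz inequality give
\[
\int_0^1X(\tau)\,d\tau\leq\bigl(CL\,\En(v-w)^{1/2}+C(n,\a)\norm{v-w}_{L^1(\cu_0)}\bigr)\En(v)^{1/2}\,.
\]
Let $w\to v$ in $H^1_\a(\cu_0)$ and $\eps\to0$ along a sequence. After passing to a subsequence, $w\to v$ almost everywhere and $X(\tau)\to0$ for almost every $\tau$. Fix such a $\tau$, and let $Z$ be the union of the cubes $3Q$ that occur in~\eqref{e.level}.

A point of $\{\varphi>\tau\}$ lies in $3Q$ for only finitely many $Q\in\bigcup_k\QQ_k(\tau)$, and each $b'_Q$ tends to zero. Hence $G\to0$ almost everywhere on $\{\varphi>\tau\}\setminus Z$. Almost every point of $\{\varphi>\tau,\ v>0\}\setminus Z$ therefore eventually belongs to $A$. The first integral in~\eqref{e.tested} differs from $\En_A(v)$ by at most $\En(v-w)^{1/2}\En(v)^{1/2}$. By Fatou's lemma, the lower limit of the left side is at least
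\[
\En_{\{\varphi>\tau\}\setminus Z}(v)+\beta\int_{\{\varphi>\tau\}}v\,|\nabla v|_\a^2\,.
\]
Adding $\En_Z(v)$ to both sides proves~\eqref{e.level}.
\end{proof}

\section{Iteration over scales}\label{s.iteration}

In this section, either $u$ is a subsolution and $\beta=0$, or $u=-\log w$ as in Lemma~\ref{l.cacc}(ii) and $\beta=1$. In addition to~\eqref{e.L}, we assume that, for some $B>0$,
\begin{equation}\label{e.B}
\sP(Q)\,\omega(Q)\leq B_k\coloneqq B3^{2d(k-n)}\qquad(Q\in\QQ_k,\ k\geq n)\,.
\end{equation}
Constants depend only on $d$ and $\vartheta$. A level $\tau\in(0,1)$ is \emph{$(k,M)$-good} if $\med_Qu\leq M$ for all $Q\in\QQ_k(\tau)$. We write
\[
E(\tau,M)\coloneqq\En_{\{\varphi>\tau\}}\bigl((u-M)_+\bigr)\,,
\]
which is nonincreasing in both variables.

\begin{lemma}[One step]\label{l.step}
There is $C_1\geq1$ with the following property. Let $k\geq n$, $\delta>0$, $0<\kappa\leq1$ and $0\leq\tau_1<\tau_2\leq1$. Suppose that the $(k,M)$-good levels in $(\tau_1,\tau_2)$ have measure at least $2\delta$. If $\beta=0$, suppose also that $C_1L_k\leq\kappa\delta$. Put $\eps\coloneqq\beta C_1L_k/(\kappa\delta)$. Then
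\begin{equation}\label{e.decay}
E(\tau_2,M+2\eps)\leq\kappa\,E(\tau_1,M)\,.
\end{equation}
Moreover, for $\eps'>0$, the levels $\tau>\tau_2$ that are $(k,M)$-good but not $(k+1,M+\eps+\eps')$-good have measure at most $C_1(\eps')^{-2}B_kE(\tau_1,M)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} An alternative. Let $\tau>\tau_1+\delta$ be $(k,M)$-good, and let $Q\in\QQ_j(\tau)$ with $j\geq k$. We claim that
\begin{equation}\label{e.alt}
3Q\subseteq\{\varphi>\tau_1\}\qquad\text{or}\qquad\med_{Q'}u\leq M+\eps\ \text{ for all children }Q'\text{ of }Q\,.
\end{equation}
The inclusion holds if $\omega(Q)\leq\delta$. This is always the case when $\beta=0$, since then $\omega(Q)\leq L_k\leq\delta$. Suppose that $\beta=1$ and $\omega(Q)>\delta$. Let $Q_k\supseteq\dots\supseteq Q_j=Q$ be the ancestors of $Q$. Each has $\omega(Q_i)>\delta$, so $\Theta(Q_i)^{1/2}\leq L_i/\delta$. By~\eqref{e.increment} and Lemma~\ref{l.cacc}(ii), $\Delta_{Q_i}(u)\leq C\Theta(Q_i)^{1/2}$. Hence $\med_{Q'}u\leq M+C\sum_{i\geq k}L_i/\delta\leq M+\eps$, if $C_1$ is large.

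\smallskip
\emph{Step 2.} The energy. Apply Lemma~\ref{l.level} to $v\coloneqq(u-M-\eps)_+$, with $k$ as the initial generation. At a good level $\tau\in(\tau_1+\delta,\tau_2)$, the initial medians of $v$ vanish, so $b_Q=\Delta_Q(v)$. This number is zero in the second case of~\eqref{e.alt}. Thus only cubes with $3Q\subseteq\{\varphi>\tau_1\}$ occur in~\eqref{e.level}. By~\eqref{e.increment}, each contributes at most $C\Theta(Q)^{1/2}\En_{3Q}(v)$. The levels in question have measure at least $\delta$. Integrating over them with~\eqref{e.coarea} gives
\[
\int_{\{\varphi>\tau_2\}}(1+\beta v)|\nabla v|_\a^2\leq\frac C\delta\sum_{j\geq k}L_j\,E(\tau_1,M)\leq\frac{C_1L_k}\delta\,E(\tau_1,M)\,.
\]
For $\beta=0$ this gives~\eqref{e.decay}. For $\beta=1$ the left side is at least $\eps E(\tau_2,M+2\eps)$, and~\eqref{e.decay} follows from the choice of $\eps$.

\smallskip
\emph{Step 3.} The next generation. Suppose that $\tau>\tau_2$ is $(k,M)$-good but not $(k+1,M+\eps+\eps')$-good. Then some $Q\in\QQ_k(\tau)$ has a child with median above $M+\eps+\eps'$. By~\eqref{e.alt} and~\eqref{e.increment},
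\[
Q\subseteq\{\varphi>\tau_1\}\qquad\text{and}\qquad(\eps')^2\leq C\,\sP(Q)\,\En_Q\bigl((u-M)_+\bigr)\,.
\]
By~\eqref{e.B}, the sum of $\omega(Q)$ over the cubes with these two properties is at most $C(\eps')^{-2}B_kE(\tau_1,M)$. We conclude by~\eqref{e.coarea}.
\end{proof}

\begin{proposition}[From medians to the supremum]\label{p.iteration}
Suppose that the $(n,M)$-good levels have measure at least $\frac34$, and let $E\coloneqq E(0,M)$. Then, almost everywhere on $\{\varphi=1\}$,
\begin{align}
u&\leq M+Ce^{-c/L}(BE)^{1/2}&&\text{if }\beta=0\text{ and }L\leq c\,,\label{e.it0}\\
u&\leq M+CL+C(BE)^{1/2}&&\text{if }\beta=1\,.\label{e.it1}
\end{align}
\end{proposition}

\begin{proof}
It suffices to prove the bounds for every number $E>E(0,M)$.

\smallskip
\emph{Step 1.} The initial generation. If $\beta=1$, put $\tau_n\coloneqq0$ and $E_n\coloneqq E$. If $\beta=0$, let $\delta\coloneqq2C_1L$ and $J\coloneqq\lfloor1/(8\delta)\rfloor$. Starting from zero, take $J$ consecutive intervals, each containing $(n,M)$-good levels of measure exactly $2\delta$. Apply~\eqref{e.decay} on each, with $k=n$ and $\kappa=\frac12$. The last endpoint $\tau_n$ satisfies $E(\tau_n,M)\leq E_n\coloneqq2^{-J}E$. In both cases, the set $T_n$ of $(n,M)$-good levels in $(\tau_n,1)$ has measure at least $\frac12$. Put $M_n\coloneqq M$.

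\smallskip
\emph{Step 2.} The induction. Let $\kappa\coloneqq3^{-2d-3}$. Let $\delta_k\coloneqq c_13^{-\vartheta(k-n)/2}$, with $c_1$ chosen so that $\sum_{k\geq n}\delta_k=\frac1{12}$. Define
\[
E_k\coloneqq\kappa^{k-n}E_n\,,\qquad\eps_k\coloneqq\frac{\beta C_1L_k}{\kappa\delta_k}\,,\qquad\eps'_k\coloneqq\Bigl(\frac{C_1B_kE_k}{\delta_k}\Bigr)^{1/2},\qquad M_{k+1}\coloneqq M_k+2\eps_k+\eps'_k\,.
\]
Then $\sum\eps_k\leq C\beta L$ and $\sum\eps'_k\leq C(BE_n)^{1/2}$. If $L\leq c$, then $C_1L_k\leq\kappa\delta_k$ for all $k$.

Suppose that $E(\tau_k,M_k)\leq E_k$, and that $T_k\subseteq(\tau_k,1)$ consists of $(k,M_k)$-good levels and has measure at least $\frac12-3\sum_{j<k}\delta_j$. Choose $\tau_{k+1}$ with $|T_k\cap(\tau_k,\tau_{k+1})|=2\delta_k$. Let $T_{k+1}$ be the set of $(k+1,M_{k+1})$-good levels in $T_k\cap(\tau_{k+1},1)$. Lemma~\ref{l.step} gives $E(\tau_{k+1},M_{k+1})\leq E_{k+1}$ and $|T_{k+1}|\geq|T_k|-3\delta_k$, so the induction continues.

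\smallskip
\emph{Step 3.} The limit. Let $\tau_\infty$ and $M_\infty$ be the limits of $\tau_k$ and $M_k$. By Steps 1 and 2, $M_\infty$ is at most the right side of~\eqref{e.it0} or~\eqref{e.it1}. The set $\bigcap_kT_k$ has measure at least $\frac14$, so it contains a level $\tau\in(\tau_\infty,1)$. Since $E(\tau_\infty,M_\infty)=0$, the function $v\coloneqq(u-M_\infty)_+$ is constant on each component $W$ of $\{\varphi>\tau_\infty\}$. Suppose that $W$ meets $\{\varphi=1\}$. As $\varphi=\tau_\infty$ on $\partial W$, the function $\varphi$ takes the value $\tau$ in $W$. Hence $W$ contains a cube of $\QQ_k(\tau)$ for large $k$. The median of $v$ on that cube is zero, so $v=0$ on $W$.
\end{proof}

\section{Local boundedness}\label{s.bounded}

We first remove the energy from~\eqref{e.it0}. Polynomial losses are harmless here because of the exponential factor.

\begin{lemma}[Growth lemma]\label{l.growth}
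Let $u$ be a subsolution, $M\geq0$ and $h=3^{-n}$. Let $\varphi$ be a cutoff of generation $n$ that satisfies~\eqref{e.L} with $L\leq c$, and whose $(n,M)$-good levels have measure at least $\frac34$. Let $W$ contain $3Q$ for each $Q\in\QQ_n$ that meets $\{\varphi>0\}$. Then $u$ is essentially bounded above on $\{\varphi=1\}$, and there
\[
u\leq M+Ch^{-3d}\,\Theta_0^{1/2}e^{-c/L}\norm{u_+}_{L^\infty(W)}\,.
\]
\end{lemma}

\begin{proof}
Condition~\eqref{e.B} holds with $B=\sP_0h^{-2d}$. Boundedness follows from~\eqref{e.it0}, since $u$ has finite energy. Applying Lemma~\ref{l.cacc}(i) on at most $h^{-d}$ cubes gives $E(0,M)\leq4h^{-3d}\sC_0\norm{u_+}^2_{L^\infty(W)}$, which we insert in~\eqref{e.it0}.
\end{proof}

Any function of the form $D=\sd_\theta(\cdot,Y)$ satisfies
\begin{equation}\label{e.osc}
\operatorname{osc}_{Q^*}D\leq\ell(Q)^\theta\,\Theta(Q)^{-1/2}\leq\ell(Q)^\theta\qquad(Q\in\QQ)\,,
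\end{equation}
because $Q$ alone is a chain between any two points of $Q^*$. If $x,y\in\overline\cu_0$ and $|x-y|_\infty\leq3^{-k}$ with $k\geq1$, then $x$ and $y$ lie in a common $Q^*$ with $Q\in\QQ_k$. Hence $|D(x)-D(y)|\leq3^{-k\theta}$, and $D$ is continuous when $\theta>0$.

\begin{proof}[Proof of Theorem~\ref{t.bounded}]
Let $S(r)\coloneqq\norm{u_+}_{L^\infty(\{D\geq r\})}$. For $r>0$, $0<\delta\leq1$ and $h=3^{-n}$ with $h^\theta\leq c\delta$, define
\[
\varphi\coloneqq\min\bigl\{1,\delta^{-1}(D-r-\delta)_+\bigr\}\,.
\]
Since $D=0$ on $\partial\cu_0$, this is a cutoff of generation $n$. By~\eqref{e.osc}, it satisfies~\eqref{e.L} with $L=h^\theta/\delta$ and $\vartheta=\theta$. If $Q\in\QQ_n$ meets $\{\varphi>0\}$, then $3Q\subseteq\{D>r\}\subseteq U$. By~\eqref{e.median}, all levels are therefore $(n,M)$-good for $M\coloneqq(2h^{-d})^{1/\eta}\norm{u_+}_{L^\eta(U)}$.

For $\eta=1$ this number is finite, so Lemma~\ref{l.growth} shows that $S$ is finite on $(0,\infty)$. For general $\eta$ the lemma gives
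\[
S(r+2\delta)\leq M+Ch^{-3d}\,\Theta_0^{1/2}\exp(-c\delta h^{-\theta})\,S(r)\,.
\]
Put $X\coloneqq3\Theta_0/\delta\geq3$, and take the largest $h$ with $h^{-\theta}\geq A\delta^{-1}\log X$. The factor of $S(r)$ is then at most $CA^CX^{C-cA}$, which is at most $\frac12$ if $A=A(d,\theta)$ is large. Thus
\[
S(r+2\delta)\leq\tfrac12S(r)+C\Bigl(\frac1\delta\log\frac{3\Theta_0}\delta\Bigr)^{\frac d{\eta\theta}}\norm{u_+}_{L^\eta(U)}\,.
\]
For $0<r_0\leq1$, apply the absorption lemma on $[r_0/2,r_0]$ with reversed orientation. It bounds $S(r_0)$ by a constant times the last term at $\delta=r_0$. Taking $r_0=2^{-j}$ for $j\geq0$ proves~\eqref{e.bounded}.
\end{proof}

\section{Weak Harnack and Harnack inequalities}\label{s.harnack}

\begin{proof}[Proof of Theorem~\ref{t.harnack}]
Let $D\coloneqq\sd_\theta(\cdot,\overline\cu_0\setminus V)$. We enlarge the constant in $H_r$ finitely many times. This absorbs powers of $\Theta_0$ and of $1/r$.

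\smallskip
\emph{Step 1.} The lower bound. Let $w$ be a nonnegative supersolution with $w\geq\nu\geq0$ on at least half of $V$. We show that
\begin{equation}\label{e.lower}
w\geq\nu/H_r\qquad\text{a.e. on }V_r\,.
\end{equation}
By adding a small constant to $w$ and $\nu$, we may assume that $\essinf w>0$ and $\nu>0$. Let $f\coloneqq-\log w$. Summing Lemma~\ref{l.cacc}(ii) over $\QQ_2$ gives $\En_V(f)\leq C\sC_0$, and hence $\norm{f-(f)_V}_{L^1(V)}\leq C\sqrt{\Theta_0}$. Since $f\leq-\log\nu$ on half of $V$, we have $(f)_V\leq-\log\nu+C\sqrt{\Theta_0}$. By~\eqref{e.median},
\[
\med_Qf\leq M\coloneqq-\log\nu+C\sqrt{\Theta_0}\qquad(Q\in\QQ_2)\,.
\]
The function $\varphi\coloneqq\min\{1,D/r\}$ vanishes outside $V$, so it is a cutoff of generation $2$. It satisfies~\eqref{e.L} with $L=1/r$ and $\vartheta=\theta$, and~\eqref{e.B} with $B=3^{4d}\sP_0$. All levels are $(2,M)$-good. By~\eqref{e.it1}, $f\leq M+C/r+C\sqrt{\Theta_0}$ on $V_r$. This proves~\eqref{e.lower}, and with it the lower bound for $u$.

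\smallskip
\emph{Step 2.} Capacities of level sets. For $b>0$, let $A\coloneqq\{u>b\}\cap V_r$ and $A'\coloneqq\{u\leq\mu\}\cap V$. The function $z\coloneqq(b\pi_A-u)_+$ lies between $0$ and $b\pi_A$, and it vanishes on $A$. Applying~\eqref{e.variation} to $\pm z$ gives $\langle z,\pi_A\rangle=0$. Hence $\En(z)=-\langle z,u\rangle\leq0$, and so $b\pi_A\leq u$. In particular, $\pi_A\leq\mu/b$ on $A'$.

The set $A'$ fills at least half of $V$, so~\eqref{e.lower} gives $\pi_{A'}\geq1/H_r$ on $A$. We apply~\eqref{e.variation} for $A$ with $z=\pi_{A'}-\pi_A/H_r$, and for $A'$ with $z=(\mu/b)\pi_{A'}-\pi_A$. This yields
\[
\frac{\capa(A)}{H_r}\leq\langle\pi_A,\pi_{A'}\rangle\leq\frac\mu b\capa(A')\leq\frac\mu b\,\En\Bigl(\sum_{Q\in\QQ_2}\psi_Q\Bigr)\leq\frac{C\sC_0\mu}b\,,
\]
which is the first bound in~\eqref{e.weak}.

If $b\geq2\mu$, then $\pi_A=1$ on $A$ and $\pi_A\leq\frac12$ on $A'$, while $|A|\leq|A'|$. Therefore
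\[
|A|\leq4\norm{\pi_A-(\pi_A)_V}_{L^1(V)}\leq4\bigl(\sP_0\capa(A)\bigr)^{1/2}\leq C\bigl(H_r\Theta_0\,\mu/b\bigr)^{1/2}\,.
\]
Integration in $b$ gives the second bound in~\eqref{e.weak}.

\smallskip
\emph{Step 3.} Solutions. Apply Theorem~\ref{t.bounded} with $U\coloneqq\{D>r/2\}\subseteq V_{r/2}$ and $\eta=\frac14$. Points of $V_r$ have chain distance at least $r/2$ from the complement of $U$. Hence $u\leq C(\Theta_0/r)^CH_{r/2}\,\mu$ on $V_r$.
\end{proof}

\begin{remark}[The endpoint exponent]\label{r.endpoint}
The capacitary bound in~\eqref{e.weak} contains the sharp weak Harnack inequality of~\cite{AAKT}. Assume their hypothesis, and let $\eta_c\coloneqq d/(d-2+2t+d/q)$ be their endpoint exponent. The distribution estimate in~\cite[Section 9.5]{AAKT} provides numbers $c_j\geq0$ with $\sum_jc_j\leq C\lambda^{-1/2}$, where $\lambda$ is their lower ellipticity constant, such that
\[
|A|^{1/\eta_c}\leq Cc_j^2\capa(A)\qquad\text{whenever }3^{-(j+1)d}<|A|\leq3^{-jd}\,.
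\]
For $a$ in this range of volumes,~\eqref{e.weak} bounds the decreasing rearrangement of $u\ind_{V_r}$ at $a$ by $Ca^{-1/\eta_c}c_j^2H_r\sC_0\mu$. Since $2\eta_c>1$, integration gives $\norm u_{L^{\eta_c}(V_r)}\leq CH_r\sC_0\lambda^{-1}\mu$. Finally, $\sC_0\lambda^{-1}\leq C\Theta$ by the proof of Theorem~\ref{t.separate} below.
\end{remark}

\section{Conditions on the coefficients}\label{s.conditions}

\subsection{Lower bounds for the chain distance}

For $Q\in\QQ$, let $I(Q)\coloneqq\{2|x|_\infty:x\in Q^*\}$ be the set of radii $\tau$ for which $\partial(\tau\cu_0)$ meets $Q^*$. It is an interval of length at most $6\ell(Q)$.

\begin{proof}[Proof of Theorem~\ref{t.radii}\textup{(i)}]
Choose $\sigma<\alpha<\dim_{\mathcal H}F$, so that the Hausdorff content $\mathcal H^\alpha_\infty(F)$ is positive. Put $\theta\coloneqq\alpha-\sigma$. For a chain from $\frac12\cu_0$ to $\overline\cu_0\setminus V$, the intervals $I(Q_i)$ cover $F$. If $I(Q_i)$ meets $F$, then $\Theta(Q_i)\leq CK\ell(Q_i)^{-2\sigma}$ by~\eqref{e.A2} and~\eqref{e.radii}. Hence
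\[
\sum_i\ell(Q_i)^\theta\,\Theta(Q_i)^{-1/2}\geq cK^{-1/2}\sum_{I(Q_i)\cap F\neq\varnothing}\ell(Q_i)^\alpha\geq cK^{-1/2}\mathcal H^\alpha_\infty(F)\,.
\]
Also $\Theta_0\leq C[\a]_{\cu_0}\leq CK$. Theorem~\ref{t.bounded} with $U=V$ and Theorem~\ref{t.harnack} give the two estimates.
\end{proof}

Under a moment condition, the dimension $d-1$ appears because a chain need only cover a set of dimension one.

\begin{lemma}[Chains and moments]\label{l.chains}
Let $s\geq0$, $0<m<\infty$ and $0\leq\vartheta\leq\theta\coloneqq1-s-\frac{d-1}{2m}$. Put $K_k\coloneqq3^{-2ks}\norm{\Theta(\cdot)}_{k,m}$. Then
\[
\sd_\vartheta(x,y)\geq\Bigl(\frac{|x-y|_\infty}3\Bigr)^{1+\frac1{2m}}\Bigl(\sum_{k\geq1}3^{-2mk(\theta-\vartheta)}K_k^m\Bigr)^{-\frac1{2m}}\,.
\]
\end{lemma}

\begin{proof}
After erasing loops, the cubes of a chain are distinct. Their sides $\ell_i$ satisfy $3\sum_i\ell_i\geq|x-y|_\infty$. By H\"older's inequality,
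\[
\Bigl(\sum_i\ell_i\Bigr)^{2m+1}\leq\Bigl(\sum_i\ell_i^\vartheta\,\Theta(Q_i)^{-1/2}\Bigr)^{2m}\sum_{Q\in\QQ}\ell(Q)^{2m+1-2m\vartheta}\,\Theta(Q)^m\,.
\]
Since $2m+1-2m\vartheta=d+2ms+2m(\theta-\vartheta)$, the last sum is the one in the statement.
\end{proof}

\subsection{Moments of the contrast}

For the exact powers in~\eqref{e.sup} we use radial cutoffs that are constant on the exceptional cubes. Let $\frac12\leq\rho_1<\rho_2\leq1$, $\delta\coloneqq\rho_2-\rho_1$ and $h=3^{-n}\leq\delta/24$.

\paragraph{Exceptional cubes.} Let $f\geq0$ be a function on $\QQ$, and let $0<p\leq\infty$ and $\theta>0$. By Chebyshev's inequality, there is $C=C(p,\theta)$ such that
\begin{equation}\label{e.cheb}
f(Q)\leq C\norm f_{k,p}\,\delta^{-1/p}\,3^{k(d-1)/p}\,3^{\theta(k-n)/2}\qquad(Q\in\QQ_k,\ k\geq n)\,,
\end{equation}
except for cubes whose sides sum to at most $\delta/48$. Indeed, the exceptional cubes of generation $k$ contribute at most $C^{-p}\delta3^{-p\theta(k-n)/2}$ to this sum, and there are none if $p=\infty$.

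\paragraph{The radial cutoff.} Take the exceptional cubes of at most two such functions. Remove their intervals $I(Q)$ from $(\rho_1,\rho_1+\delta/2)$, and call the remaining set $T$. Then $|T|\geq\delta/4$. Define
\begin{equation}\label{e.radial}
\varphi(x)\coloneqq|T|^{-1}\,\bigl|T\cap(2|x|_\infty,\infty)\bigr|\,.
\end{equation}
This is a cutoff of generation $n$, equal to one on $\rho_1\cu_0$. We have $\omega(Q)\leq24\ell(Q)/\delta$ for all cubes, and $\omega(Q)=0$ for the exceptional ones. If $\ell(Q)\leq h$ and $Q$ meets $\{\varphi>0\}$, then $3Q\subseteq\rho_2\cu_0$. Given $u$, put
\begin{equation}\label{e.M}
M\coloneqq\bigl(192\,\delta^{-1}h^{1-d}\bigr)^{1/\eta}\norm{u_+}_{L^\eta(\rho_2\cu_0)}\,.
\end{equation}
By~\eqref{e.median}, at most $\delta/(96h)$ cubes of $\QQ_n$ in $\rho_2\cu_0$ have median above $M$. By~\eqref{e.coarea}, the $(n,M)$-good levels therefore have measure at least $\frac34$.

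\begin{proof}[Proof of Theorem~\ref{t.moments}]
Lemma~\ref{l.chains} shows that the $\sd_{\theta/2}$-distance from $\frac58\cu_0$ to $\overline\cu_0\setminus V$ is at least $cK^{-1/2}$. For $m=\infty$ this follows directly from $\ell(Q)^{\theta/2}\Theta(Q)^{-1/2}\geq K^{-1/2}\ell(Q)$. Theorem~\ref{t.harnack} now gives the first assertion.

For~\eqref{e.sup}, use the cutoff~\eqref{e.radial} for $f=\Theta(\cdot)$ and $p=m$. By~\eqref{e.cheb}, it satisfies~\eqref{e.L} with
\begin{equation}\label{e.LN}
L=CN^{1/2}h^\theta\qquad\text{and}\qquad\vartheta=\theta/2\,.
\end{equation}
Take the largest $h$ with $h^{-\theta}\geq AN^{1/2}\log N$, for a large constant $A$. Since $N\geq\delta^{-2}\geq4$, we have $h\leq\delta/24$ and $L\leq c$. Lemma~\ref{l.growth} shows that $S(\rho)\coloneqq\norm{u_+}_{L^\infty(\rho\cu_0)}$ is finite for $\rho<1$. As $\Theta_0\leq N$, it also gives
\[
S(\rho_1)\leq M+CA^CN^{C-cA}S(\rho_2)\leq M+\tfrac12S(\rho_2)\,.
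\]
By~\eqref{e.M}, the number $M$ is bounded by the right side of~\eqref{e.sup}. The absorption lemma on $[\rho_1,\rho_1+\delta/2]$ completes the proof.
\end{proof}

\subsection{Coarse-grained matrices}

The second estimate of the next lemma is an $L^1$ form of the multiscale Poincar\'e inequality of~\cite{AKM}.

\begin{lemma}[Comparison with coarse-grained matrices]\label{l.matrices}
For $Q\in\QQ_k$,
\begin{align}
\sC(Q)&\leq C3^{-k(d-2)}\sum_{R\in\DD_k,\ R\subseteq3Q}|\a(R)|\,,\label{e.Cbound}\\
\sP(Q)^{1/2}&\leq C3^{k(d-2)/2}\sum_{j\geq1}j3^{-j}\Bigl(\sum_{R\in\DD_{k+j},\ R\subseteq Q}\frac{|R|}{|Q|}\,|\a_*^{-1}(R)|\Bigr)^{1/2}\,.\label{e.Pbound}
\end{align}
The second bound also holds for $Q=V$, with $k=1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The capacity. For $1\leq i\leq d$, let $f_i$ be the continuous function of $x_i$ that equals one on $Q$, vanishes on the two faces of $3Q$ normal to $e_i$, and is affine on each $R\in\DD_k$ in $3Q$. On each $R$, replace $f_i$ by the minimizer of the energy with the same boundary values. This gives $g_i\in f_i+\Hz(3Q)$ with $g_i=1$ on $Q$ and $\En_{3Q}(g_i)\leq3^{-k(d-2)}\sum_R|\a(R)|$.

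Approximating each $g_i-f_i$ from $C_c^\infty(3Q)$ exhibits $\min_ig_i$ as a limit of Lipschitz functions that vanish on $\partial(3Q)$. Thus $\min_ig_i$ is admissible for $\sC(Q)$. Its energy is at most $\sum_i\En_{3Q}(g_i)$.

\smallskip
\emph{Step 2.} The Poincar\'e constant. For $j>k$, let $A_j$ be the operator of averaging over the cubes of $\DD_j$ in $Q$, and let $A_kw\coloneqq(w)_Q$. Let $R$ and $R'=R+3^{-l}e_i$ be cubes of $\DD_l$ in $Q$, with $l>k$. Let $g$ be the tent function of $x_i$ on $R\cup R'$ that has slopes $\pm1$ and vanishes on the two end faces. Integration by parts gives
\[
|R|\bigl((w)_{R'}-(w)_R\bigr)=\int_{R\cup R'}g\,\partial_iw\,.
\]
Expand $g=A_lg+\sum_{j>l}(A_j-A_{j-1})g$. The term of index $j$ is constant on the cubes of $\DD_j$ and bounded by $C3^{-j}$. The integral is therefore at most $C\sum_{j\geq l}3^{-j}\norm{A_j\nabla w}_{L^1(R\cup R')}$ in absolute value. Summing over adjacent pairs, and then over $l$, we get
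\[
\norm{w-(w)_Q}_{L^1(Q)}\leq\sum_{l>k}\norm{A_lw-A_{l-1}w}_{L^1(Q)}\leq C\sum_{j>k}(j-k)3^{-j}\norm{A_j\nabla w}_{L^1(Q)}\,.
\]
The definition of $\a_*^{-1}(R)$ gives $|(\nabla w)_R|^2\leq|\a_*^{-1}(R)|\,\En_R(w)/|R|$. The Cauchy--Schwarz inequality over $R$ now yields~\eqref{e.Pbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.separate}]
\emph{Step 1.} The contrast. By~\eqref{e.range}, $s,t<1$. Lemma~\ref{l.matrices} and the inequalities of Minkowski and Jensen give
\begin{equation}\label{e.CP}
\norm\sC_{k,p}\leq C\Lambda3^{-k(d-2-2s)}\,,\qquad\norm\sP_{k,q}\leq C\lambda^{-1}3^{k(d-2+2t)}\,,\qquad\sP(V)\leq C\lambda^{-1}\,.
\end{equation}
Since $f(Q)\leq|Q|^{-1}\norm f_{k,p}$ for $p\geq1$, it follows that $\sC_0\leq C\Lambda$ and $\sP_0\leq C\lambda^{-1}$. Also $\Lambda\geq\lambda$, because $\a_*(\cu_0)\leq\a(\cu_0)$~\cite[Section 2.2]{AAKT}. H\"older's inequality gives the hypotheses of Theorem~\ref{t.moments} with $K=C\Lambda/\lambda$.

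\smallskip
\emph{Step 2.} A Caccioppoli inequality. Take the largest $h$ with $h^{-\theta}\geq AN^{1/2}$, for a large constant $A$. Use the cutoff~\eqref{e.radial} for the functions $\sC$ and $\sP$, with exponents $p$ and $q$. By~\eqref{e.cheb} and~\eqref{e.CP}, it satisfies~\eqref{e.L} with the values~\eqref{e.LN}, so $L\leq C/A$. For the nonexceptional cubes of generation $n$, the bounds~\eqref{e.cheb} read
\[
\sC(Q)\leq\overline\sC\coloneqq C\Lambda\delta^{-\frac1p}h^{d-2-2s-\frac{d-1}p}\,,\qquad\sP(Q)\leq\overline\sP\coloneqq C\lambda^{-1}\delta^{-\frac1q}h^{2-d-2t-\frac{d-1}q}\,.
\]
The choice of $h$ gives $\overline\sC\,\overline\sP\leq C(\delta/h)^2$. Moreover,~\eqref{e.B} holds with $B=C\overline\sP h/\delta$, because $d-3+2t+\frac{d-1}q+\frac\theta2\leq2d$.

Apply Lemma~\ref{l.level} to $v\coloneqq u_+$ and integrate over $\tau\in(0,1)$. Using~\eqref{e.increment} for the increments, and~\eqref{e.median} with $\eta=2$ for the initial medians, we find
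\begin{align*}
\En_{\rho_1\cu_0}(v)&\leq CL\,\En_{\rho_2\cu_0}(v)+C\frac h\delta\,\overline\sC^{1/2}h^{-d/2}\norm v_{L^2(\rho_2\cu_0)}\En_{\rho_2\cu_0}(v)^{1/2}\\
&\leq\tfrac12\En_{\rho_2\cu_0}(v)+C\delta^{-2}h^{2-d}\,\overline\sC\,\norm v^2_{L^2(\rho_2\cu_0)}\,.
\end{align*}
As a function of $\delta$, the last coefficient is comparable to a fixed multiple of a negative power. The absorption lemma gives
\begin{equation}\label{e.cacc}
\En_{\rho_1\cu_0}(v)\leq C\delta^{-2}h^{2-d}\,\overline\sC\,\norm v^2_{L^2(\rho_2\cu_0)}\,.
\end{equation}

\smallskip
\emph{Step 3.} The supremum. Split the interval of radii in half; this changes $h$, $\overline\sC$ and $\overline\sP$ by bounded factors. On the outer half use~\eqref{e.cacc}. On the inner half use~\eqref{e.it0}, with $M$ given by~\eqref{e.M} for $\eta=2$. Then
\[
BE\leq C(h/\delta)^3\,\overline\sC\,\overline\sP\,h^{-d}\norm v^2_{L^2(\rho_2\cu_0)}\leq C\delta^{-1}h^{1-d}\norm v^2_{L^2(\rho_2\cu_0)}\,,
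\]
and $M^2$ obeys the same bound. With $X\coloneqq\delta^{-1}N^{(d-1)/(2\theta)}$ and $S(\rho)\coloneqq\norm v_{L^\infty(\rho\cu_0)}$, we obtain $S(\rho_1)\leq CX^{1/2}\norm v_{L^2(\rho_2\cu_0)}$. This is the claim for $\eta=2$. For $\eta<2$, interpolation and Young's inequality give
\[
S(\rho_1)\leq\tfrac12S(\rho_2)+CX^{1/\eta}\norm v_{L^\eta(\rho_2\cu_0)}\,.
\]
We conclude by the absorption lemma on $[\rho_1,\rho_1+\delta/2]$.
\end{proof}

\section{Sharpness}\label{s.sharp}

In this section $d\geq3$, and we write $x=(x_1,y)$ with $y\in\R^{d-1}$. Lipschitz functions belong to $H^1_\a(\cu_0)$, by mollification.

\subsection{The dimension of the set of good radii}

We pass a tube of variable radius through the surfaces $\Gamma_F$. In suitable coordinates the tube is a very short cylinder carrying the Laplacian, so it transmits boundary values to the center almost without loss. A scalar weight outside the tube matches its conductivity at every scale.

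\begin{proof}[Proof of Theorem~\ref{t.radii}\textup{(ii)}]
Constants depend only on $d$ and $\sigma$.

\smallskip
\emph{Step 1.} Two scale functions. Let $F'\coloneqq\{\pm\tau/2:\tau\in F\}$, viewed as a subset of the $x_1$-axis, and let $\eps>0$ be small. Cover $F'$ by finitely many closed nondegenerate intervals $I_i\subseteq(-\frac12,\frac12)$ with $\sum_i|I_i|^\sigma\leq\eps$. Since $\sigma<1$, merging two intersecting intervals does not increase the sum, so we may take them disjoint. Let $Z$ be the set of their endpoints. For $z\in Z$, let $l_z\leq\eps$ be the length of its interval. Define on $\overline\cu_0$
\[
\varrho_z(x)\coloneqq|x-z|+\min_{z'\in Z}l_{z'}\,,\qquad\varrho\coloneqq\min_{z\in Z}\varrho_z\,,\qquad g\coloneqq\max_{z\in Z}\frac{\varrho_z^{\sigma-1}}{1+\varrho_z/l_z}\,.
\]
The function $\varrho$ is $1$-Lipschitz, and $\varrho\geq|y|$. For a point of $I_i$, a nearest point $z$ of $Z$ is an endpoint of $I_i$, and $\varrho_z\leq2l_z$ there. Hence
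\begin{equation}\label{e.g1}
g\leq\varrho^{\sigma-1}\,,\qquad g\geq\tfrac13\varrho^{\sigma-1}\ \text{ on }F'\,,\qquad\int_{-1/2}^{1/2}g(x_1,0)\,dx_1\leq C\sum_{z\in Z}l_z^\sigma\leq C\eps\,.
\end{equation}
The function $a\mapsto a^{\sigma-1}/(1+a/l_z)$ decreases, while its product with $a^2$ increases. Therefore
\begin{equation}\label{e.g2}
g(x)\leq\bigl(1+|x-x'|/\varrho(x)\bigr)^2g(x')\qquad\text{for all }x,x'\,.
\end{equation}
In particular, $|\nabla g|\leq2g/\varrho$.

\smallskip
\emph{Step 2.} The field. Let $R(x_1)\coloneqq\frac18(g\varrho^{2-\sigma})(x_1,0)$. Then $R\leq\varrho/8$, $R\leq\max_zl_z\leq\eps$ and $|R'|\leq\frac12$. On the tube $T\coloneqq\{x\in\cu_0:|y|<R(x_1)\}$, the functions $\varrho$ and $g$ are comparable to their values at $(x_1,0)$. The map
\[
\Phi(x)\coloneqq\Bigl(\int_0^{x_1}g(a,0)\,da,\ \frac y{R(x_1)}\Bigr)
\]
is bi-Lipschitz from $T$ onto a cylinder of radius one and length at most $C\eps$. Set
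\[
\a\coloneqq(\det D\Phi)\,D\Phi^{-1}D\Phi^{-\top}\ \text{ in }T\,,\qquad\a\coloneqq wI\ \text{ outside }T\,,\qquad w\coloneqq\varrho^{1-d+\sigma}/g\,.
\]
For fixed $\eps$ this field is uniformly elliptic. Since $gR\leq C$, we have $|D\Phi|\leq C/R$ and $|D\Phi^{-1}|\leq C/g$. Also $\det D\Phi=g(x_1,0)R^{1-d}$. Thus
\begin{equation}\label{e.tube}
|\a|\leq CR^{1-d}/g\qquad\text{and}\qquad|\a^{-1}|\leq CR^{d-3}/g\qquad\text{in }T\,.
\end{equation}

\smallskip
\emph{Step 3.} Verification of~\eqref{e.radii}. Let $Q\subseteq\cu_0$ be a cube of side $\ell$ whose closure meets $\Gamma_F$. Let $x'$ maximize $\varrho$ on $\overline Q$, and let $c_0=c_0(d)$ be small.

Suppose first that $\ell\leq c_0\varrho(x')$. By~\eqref{e.g2}, the functions $\varrho$ and $g$ vary by bounded factors within distance $\varrho(x')/2$ of $x'$. If $Q$ misses $T$, then $[\a]_Q\leq C$. If $Q$ meets $T$, then $|y|<\frac14$ on $\overline Q$, so a point of $\overline Q\cap\Gamma_F$ has its first coordinate in $F'$. Its projection to the axis is within $\varrho(x')/8+2\sqrt d\,\ell\leq\varrho(x')/2$ of $x'$. By~\eqref{e.g1}, on $Q$ the functions $g$, $R$ and $w$ are then comparable to $\varrho^{\sigma-1}$, $\varrho$ and $\varrho^{2-d}$. So $|\a|\leq C\varrho^{2-d-\sigma}$ and $|\a^{-1}|\leq C\varrho^{d-2-\sigma}$ on $Q$. This gives $[\a]_Q\leq C\varrho(x')^{-2\sigma}\leq C\ell^{-2\sigma}$.

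Suppose next that $\ell>c_0\varrho(x')$. Then $\varrho\leq C\ell$ on $Q$, while $\varrho(x')\geq\sup_Q|y|\geq\ell/2$. With $g'\coloneqq g(x')$, the bound~\eqref{e.g2} gives
\[
cg'\leq g\leq C(\ell/\varrho)^2g'\qquad\text{on }Q\,.
\]
Put $w'\coloneqq\ell^{1-d+\sigma}/g'$. On $Q$ we have $w\leq C|y|^{1-d+\sigma}/g'$ and $w^{-1}\leq Cg'\ell^{d-1}|y|^{-\sigma}$. Hence $\fint_Qw\leq Cw'$ and $\fint_Qw^{-1}\leq C/w'$. Now consider a cross-section of $T$ that meets $Q$. By~\eqref{e.tube}, the integral of $|\a|$ over it is at most $C/g'$. The integral of $|\a^{-1}|$ over it is at most
\[
CR^{2d-4}/g\leq C\ell^{2d-6}g\varrho^{4-2\sigma}\leq Cg'\ell^{2d-2-2\sigma}\,.
\]
Integrating in $x_1$ and adding the contribution from outside $T$, we get
\[
\fint_Q|\a|\leq C\ell^{-\sigma}w'\qquad\text{and}\qquad\fint_Q|\a^{-1}|\leq C\ell^{-\sigma}/w'\,.
\]
This proves~\eqref{e.radii}. For $Q=\cu_0$ it also gives $\norm{\a^{-1}}_{L^1(\cu_0)}\leq Cg'\leq C$.

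\smallskip
\emph{Step 4.} The solution. The polynomial $P(\xi_1,\xi')\coloneqq\frac12+(d-1)\xi_1^2-|\xi'|^2$ is harmonic. By a change of variables, $P\circ\Phi$ solves the equation in $T$. For small $\eps$ it is negative near the lateral boundary of $T$. Hence $v\coloneqq(P\circ\Phi)_+\ind_T$ is a Lipschitz subsolution in $\cu_0$, and
\[
v(0)=\tfrac12\,,\qquad\norm v_{L^1(\cu_0)}\leq|T|\leq C\eps^{d-1}\,,\qquad\En(v)\leq C|\Phi(T)|\leq C\eps\,.
\]
Let $u$ be the solution in $v+\Hz(\cu_0)$. Testing with $(v-u)_+$ gives $u\geq v$. Since $\En(u-v)\leq\En(v)$, we also have
\[
\norm{u-v}_{L^1(\cu_0)}\leq C\norm{\a^{-1}}_{L^1(\cu_0)}^{1/2}\,\En(v)^{1/2}\leq C\eps^{1/2}\,.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{The range and the constants}

\begin{proposition}\label{p.sharp}
Let $d\geq3$ and $0<\eta\leq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a field satisfying~\eqref{e.moments} with $\theta=0$, and with $\sd_0(\frac12\cu_0,\overline\cu_0\setminus V)>0$, that has a solution $u\geq1$ unbounded in $\frac12\cu_0$.
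\item In~\eqref{e.harnack}, $\sqrt K$ cannot be replaced by $o(\sqrt K)$.
\item Fix exponents as in Theorem~\ref{t.separate}, and let $K\geq1$ and $0<\delta\leq\frac12$. There are a field satisfying~\eqref{e.separate} with $\Lambda/\lambda\leq CK$ and a nonzero subsolution $v\geq0$ such that
\[
\norm v_{L^\infty((1-\delta)\cu_0)}\geq c\,\delta^{-\frac1\eta}\bigl(K\delta^{-2-\frac1p-\frac1q}\bigr)^{\frac{d-1}{2\eta\theta}}\norm v_{L^\eta(\cu_0)}\,.
\]
\item Fix exponents as in Theorem~\ref{t.moments}. For arbitrarily large $K$, there are a field satisfying its hypotheses and a nonzero subsolution $v\geq0$ such that
\[
\norm v_{L^\infty(\frac12\cu_0)}\geq c\,(K\log K)^{\frac{d-1}{2\eta\theta}}\norm v_{L^\eta(\cu_0)}\,.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use the bounds $\a(Q)\leq(\a)_Q$ and $\a_*^{-1}(Q)\leq(\a^{-1})_Q$ from~\cite[Propositions 2.2 and 2.3]{AAKT}.

\smallskip
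(i) Let $p=2(d-1)$. By~\cite[Theorem F]{AAKT}, with $q=p$ and $\alpha=\beta=\frac12$, there is a field with such a solution for which the numbers
\[
a_k\coloneqq3^{-k/2}\bigl(\norm{\a(\cdot)}_{k,p}+\norm{\a_*^{-1}(\cdot)}_{k,p}\bigr)
\]
satisfy $\sum_ka_k^{1/2}<\infty$. Take $s=\frac12$ and $m=d-1$, so that $\theta=0$. By Lemma~\ref{l.matrices}, the numbers $K_k$ of Lemma~\ref{l.chains} satisfy $K_k\leq3^{-k}+Ca_k\sup_ja_j$. Thus $\sum_kK_k^m<\infty$, and Lemma~\ref{l.chains} with $\vartheta=0$ bounds the distance from below.

\smallskip
(ii) This is the example of~\cite{AADKM}: take $\a=\diag(1,K,1,\dots,1)$ and $u=\exp(\sqrt Kx_1)\cos x_2$. By~\eqref{e.A2}, $\Theta_0$ and all the contrasts are at most $CK$.

\smallskip
(iii) We shorten the cylinder of~\cite[Section 11.3]{AAKT}. Let $T\subseteq\cu_0\cap\{|y|<\eps\}$, and let $f(Q)$ be the fraction of $Q$, or of $3Q$, occupied by $T$. With $\ell=3^{-k}$, we have $\norm f_{k,1}\leq|T|$ and $\norm f_{k,\infty}\leq C\min\{1,\eps/\ell\}^{d-1}$. Suppose that $p\geq1$ and $s+\frac{d-1}{2p}\leq1-\theta$. Interpolation and $d\geq3$ then give
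\begin{equation}\label{e.fraction}
\ell^{2s}\norm f_{k,p}\leq C|T|^{1/p}\eps^{2s}\min\{1,\eps/\ell\}^{2\theta}\,.
\end{equation}
Now let $\eps\coloneqq(K\delta^{-2-1/p-1/q})^{-1/(2\theta)}\leq\delta$ and $T\coloneqq\{x\in\cu_0:x_1>\frac12-\delta,\ |y|<\eps\}$. Put $\a\coloneqq\diag(a_1,a_2I_{d-1})$ in $T$ and $\a\coloneqq I$ elsewhere, where
\[
a_2\coloneqq\delta^{\frac1q}\eps^{2t+\frac{d-1}q}\leq1\,,\qquad a_1\coloneqq(d-1)a_2\frac{\delta^2}{\eps^2}=(d-1)K\delta^{-\frac1p}\eps^{-2s-\frac{d-1}p}\geq1\,.
\]
By~\eqref{e.fraction} and its analogue for $(t,q)$, condition~\eqref{e.separate} holds with $\Lambda=CK$ and $\lambda^{-1}=C$. Consider
\[
v\coloneqq\bigl(\delta^{-2}(x_1-\tfrac12+\delta)_+^2-\eps^{-2}|y|^2\bigr)_+\,.
\]
This function vanishes outside $T$. Where it is positive, it solves the equation with the constant matrix $\diag(a_1,a_2I_{d-1})$. It is therefore a subsolution for that matrix, and hence for $\a$. Its supremum on $(1-\delta)\cu_0$ is $\frac14$, and $\norm v_{L^\eta(\cu_0)}^\eta\leq C\delta\eps^{d-1}$.

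\smallskip
(iv) For small $\eps$, let $T\coloneqq\{x\in\cu_0:|y|<\eps\}$, $b\coloneqq\frac\theta3\log\frac1\eps$ and $a_1\coloneqq2(d-1)/(b\eps^2)$. Put $\a\coloneqq e^{bx_1}\diag(a_1,I_{d-1})$ in $T$ and $\a\coloneqq e^{bx_1}I$ elsewhere. The function $x_1+\frac12-\eps^{-2}|y|^2$ solves the equation in $T$ and is negative on the rest of $\cu_0$. Its positive part $v$ is thus a subsolution, with $v(0)=\frac12$ and $\norm v^\eta_{L^\eta(\cu_0)}\leq C\eps^{d-1}$.

By~\eqref{e.A2}, $\Theta(Q)\leq Ce^{3b\ell}(1+a_1f(Q))$, where $f(Q)$ is the fraction of $3Q$ occupied by $T$. Since $m>1$, the bound~\eqref{e.fraction} gives
\[
\ell^{2s}\norm{\Theta(\cdot)}_{k,m}\leq C\eps^{-\theta\ell}\bigl(1+b^{-1}\eps^{-2\theta}\min\{1,\eps/\ell\}^{2\theta}\bigr)\,.
\]
The product $\eps^{-\theta\ell}\min\{1,\eps/\ell\}^{2\theta}$ is bounded, as one sees by treating $\ell\leq\sqrt\eps$ and $\ell>\sqrt\eps$ separately. Also $\Theta_0\leq C[\a]_{\cu_0}\leq C\eps^{-\theta}$. The hypotheses therefore hold with $K=C\eps^{-2\theta}/\log\frac1\eps$, and $\eps^{-2\theta}\geq cK\log K$.
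\end{proof}

\end{document}
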